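\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{furstenberg}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Poisson statistics for the 1-D Anderson model]
{A short proof of Poisson statistics for the 1-D Anderson model with singular site distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's theorem that the local eigenvalue statistics of a 1D lattice Schr\"odinger operator with H\"older site distribution are Poisson. On the scale of the integrated density of states, the proof works for every non-constant IID potential and at every energy. It uses Sturm oscillation, one stopping time, and the qualitative form of Furstenberg's theorem on convergence in direction.
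\end{abstract}
\maketitle

\section{\bf Introduction}

This Note concerns the Poisson law for local eigenvalue statistics proved by Bourgain in \cite[Proposition 5]{B2}. The operator is
\[
(H\xi)_n=\xi_{n+1}+\xi_{n-1}+v_n\xi_n\qquad(n\in\Z),
\]
where the $v_n$ are IID with distribution $\mu$, into which the coupling constant is absorbed. For an interval $\Omega\subset\Z$, let $H_\Omega$ be the Dirichlet restriction and $X_\Omega(I)$ its number of eigenvalues in $I\subset\R$. We abbreviate $X_\Omega((-\infty,E])$ to $X_\Omega(E)$, and the subscript $[1,n]$ to $n$. The integrated density of states (IDS) is the continuous distribution function
\[
\cN(E)=\lim_{n\to\infty}\tfrac1n\,\E X_n(E),
\]
and $\cN(I)$ is the mass it gives to $I$. In \cite{B2}, $\mu$ is compactly supported and H\"older, that is,
\begin{equation}\label{holder}
\mu(I)\le C|I|^\beta\quad\text{for some $\beta>0$ and all intervals $I$.}
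\end{equation}
Such a model has a $C^\infty$ density of states $k=\cN'$ by \cite[Theorem 3]{B1}. The theorem in question says that, for every $E_0$, the points $N(E-E_0)$, $E\in\operatorname{Spec}H_N$, converge to a Poisson process of intensity $k(E_0)$.

Let us recall how this has been proved. Following \cite{Mo}, \cite{Mi} and \cite{GK}, Bourgain cuts $[1,N]$ into boxes of logarithmic size. He decouples them by Anderson localization and controls them by quantitative Wegner and Minami estimates, which rest on \cite{CGK} and on the regularity of transfer matrices from \cite{B1}. Certain Bernoulli models are treated along these lines in \cite{B3}.

Recently Han \cite{H} obtained the Poisson law, unfolded by the IDS, for all bounded non-constant IID potentials in the interior of the spectrum. His proof determines the law of the first time $T$ at which the Pr\"ufer phases at two nearby energies differ by a full period. For this he builds a function with exact drift from the inverse stationary measures, bounds mean exit and occupation times using the positive Lyapunov exponent, and computes a Laplace transform. He then iterates the crossings, subdivides $[1,N]$ into a fixed number of boxes, and converts crossings back into eigenvalues.

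Our observation is that the law of $T$ is not needed. With a fixed number of boxes, an error $o(1)$ at each cut is enough, and this follows from a soft continuity property of the phase. The resulting additivity of the eigenvalue count determines its mean by itself. Thus we use no localization, Lyapunov exponent, large deviation bound or spectral averaging.

Until \S5 we assume only that \emph{$\mu$ is not a point mass}. Fix $E_0\in\R$. In the next three statements, $I=(E,E']$ depends on $N$, and $E,E'\to E_0$ at any rate as $N\to\infty$. An interval $\Omega\subset\Z$ is called \emph{long} if $|\Omega|\ge\sqrt N$. The terms $o(1)$ tend to $0$ as $N\to\infty$, uniformly over long intervals.

\begin{proposition}\label{add}
If $\Omega,\Omega'$ are adjacent long intervals, then
\[
\E\,\big|X_{\Omega\cup\Omega'}(I)-X_\Omega(I)-X_{\Omega'}(I)\big|=o(1).
\]
\end{proposition}

This implies at once the following replacement for Wegner's estimate.

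\begin{corollary}\label{mean}
If $\Omega$ is long, then $\E X_\Omega(I)=|\Omega|\,\cN(I)+o(1)$.
\end{corollary}

Restarting the phases once, at time $T$, gives a replacement for Minami's estimate.

\begin{proposition}\label{two}
If $\Omega$ is long and $|\Omega|\,\cN(I)=O(1)$, then
\[
\E\,(X_\Omega(I)-1)_+\le 2|\Omega|^2\cN(I)^2+o(1).
\]
\end{proposition}

The main result follows from these three facts.

\begin{proposition}\label{main}
Let $I_1,\dots,I_r$ be consecutive intervals of the form $(E,E']$, depending on $N$, whose endpoints all tend to $E_0$. Assume that $N\cN(I_i)\to a_i<\infty$. Then $X_N(I_1),\dots,X_N(I_r)$ converge jointly in law to independent Poisson variables with means $a_1,\dots,a_r$.
\end{proposition}

\begin{corollary}\label{process}
The following limits hold in law, for the vague topology.

{\rm (i)} If $\cN$ has a finite derivative at $E_0$, the points $N(E-E_0)$, $E\in\operatorname{Spec}H_N$, converge to a Poisson process of intensity $\cN'(E_0)$. In particular this holds at every $E_0$ when $\mu$ is compactly supported and satisfies \eqref{holder}.

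{\rm (ii)} If $\cN(E_0-\eta)<\cN(E_0)<\cN(E_0+\eta)$ for all $\eta>0$, the points $N(\cN(E)-\cN(E_0))$, $E\in\operatorname{Spec}H_N$, converge to a Poisson process of intensity $1$.
\end{corollary}

Part (i) contains Bourgain's theorem. We quote \cite{B1} there only to know that the intensity $k(E_0)$ in its statement exists. Part (ii) contains Han's theorem, with boundedness removed. Proposition \ref{main} also applies at the edges of the spectrum.

Counting eigenvalues by the periods gained by a difference of Pr\"ufer phases is a known method; see \cite{AD}, \cite{KN}. The stopping time $T$, the restart with small overshoot, and the use of a fixed number of boxes all appear in \cite{H}. That a Minami estimate in 1D should follow from a Wegner estimate and independence is an idea found in \cite{Kl} and \cite{B3}.

In \S5, which the proof does not use, we comment on the quantitative estimates of \cite{B2}.

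\section{\bf Proof of Proposition \ref{add} and Corollary \ref{mean}}

\noindent{\bf 1. Phases.}
Let $s_t$ be the flow of $\dot x=-\frac1\pi\sin^2\pi x$ on $\R$. It fixes the integers and satisfies $\cot\pi s_t(x)=\cot\pi x+t$. Put $f_t(x)=s_t(x)+\frac12$. This is an increasing homeomorphism of $\R$, and
\begin{gather}
f_t(x+1)=f_t(x)+1,\qquad 0\le f_t(x)-f_{t'}(x)\le t'-t\quad(t\le t'),\label{mono}\\
f_t^{-1}(y)=\tfrac12-f_t(\tfrac12-y).\label{inverse}
\end{gather}
The last identity holds because the vector field is even, so that $s_{-t}(x)=-s_t(-x)$. For $\Omega=[a,b]$, define
\[
F^E_\Omega=f_{v_b-E}\circ\dots\circ f_{v_a-E},\qquad
G^E_\Omega=f_{v_a-E}\circ\dots\circ f_{v_b-E},
\]
and let $\theta_\Omega(E)=F_\Omega^E(\frac12)$ and $\theta^*_\Omega(E)=G_\Omega^E(\frac12)$, with $\theta_0=\frac12$. Reversing the order of the potential shows that the random functions $\theta_\Omega$ and $\theta_\Omega^*$ have the same law.

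We need two identities:
\begin{equation}\label{sturm}
X_\Omega(E)=\fl{\theta_\Omega(E)}=\fl{\theta^*_\Omega(E)},
\end{equation}
\begin{equation}\label{glue}
\fl{F_\Omega^E(x)}=\fl{x+\theta_\Omega^*(E)-\tfrac12}\qquad(x\in\R).
\end{equation}
The first is Sturm's oscillation theorem. Indeed, $P_n=\det(H_n-E)$ satisfies $P_n=(v_n-E)P_{n-1}-P_{n-2}$ with $P_0=1$, $P_{-1}=0$. By induction $\cot\pi\theta_n=-P_{n-1}/P_n$. So the eigenvalues, which are simple, are the energies at which $\theta_n(E)\in\Z$. As $\theta_n$ is continuous and strictly increasing in $E$, and tends to $\frac12$ at $-\infty$, we get $X_n(E)=\fl{\theta_n(E)}$. The same applies to $\theta^*$.

For \eqref{glue}, note that \eqref{inverse} gives $(F_\Omega^E)^{-1}(0)=\frac12-\theta^*_\Omega(E)$. Hence, for an integer $p$, we have $F_\Omega^E(x)\ge p$ exactly when $x\ge p+\frac12-\theta_\Omega^*(E)$.

\medskip\noindent{\bf 2. Convergence in direction.}
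We use the following classical form of Furstenberg's theorem \cite{F}; see \cite[Part A, Chapter III, Theorem 4.3 and Proposition 2.3]{BL}. It requires no moment condition.

\begin{furstenberg}
Let $Y_1,Y_2,\dots$ be IID in $SL_2(\R)$. Assume that the closed group generated by the support of their law is not compact and preserves no finite non-empty set of lines. Then there is a random line $Z$, with non-atomic law, such that $Y_1\cdots Y_m\,x\to Z$ in probability, uniformly in the line $x$.
\end{furstenberg}

Identify $x\in\R/\Z$ with the line through $(\cos\pi x,\sin\pi x)$. Then $f_t$ is the action of
$A_t=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$.
Take $Y_j=A_{v_j-E_0}$. Since $\mu$ is not a point mass, the group contains a shear
$A_t^{-1}A_{t'}=\left(\begin{smallmatrix}1&t'-t\\0&1\end{smallmatrix}\right)$
with $t\ne t'$, so it is not compact. The only finite orbit of this shear is $\{0\}$, and $f_t(0)=\frac12$. So the theorem applies. Writing $\|\cdot\|$ for the distance to $\Z$, we obtain a non-atomic random variable $Z\in[0,1)$ with
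\begin{equation}\label{furst}
\kappa_m:=\sup_x\E\,\|G_m^{E_0}(x)-Z\|\longrightarrow0\qquad(m\to\infty).
\end{equation}

\medskip\noindent{\bf 3. The count forgets the boundary condition.}

\begin{lemma}\label{forget}
Let $\eta=\eta_N\to0$. For long $\Omega$,
\begin{gather}
\E\,\big|\theta_\Omega(E')-\theta_\Omega(E)-X_\Omega(I)\big|=o(1),\label{right}\\
\sup_{|x-x'|\le\eta}\E\,\big|\fl{F^{E'}_\Omega(x')}-\fl{F^E_\Omega(x)}-X_\Omega(I)\big|=o(1).\label{left}
\end{gather}
\end{lemma}

\begin{proof}
We may take $\Omega=[1,n]$. For fixed $m$ and large $N$, write $\theta_n^*(E)=G_m^E(Y)$, where $Y=\theta^*_{[m+1,n]}(E)$ is independent of $v_1,\dots,v_m$. Conditioning on $Y$ and using \eqref{furst} gives $\E\|G_m^{E_0}(Y)-G_m^{E_0}(0)\|\le2\kappa_m$. Therefore
\[
\E\,\|\theta_n^*(E)-Z\|\le\E\sup_x\|G_m^E(x)-G_m^{E_0}(x)\|+3\kappa_m .
\]
The first term on the right tends to $0$ as $E\to E_0$, by uniform continuity and bounded convergence. Since $m$ is arbitrary, the left side is $o(1)$. The same holds for $E'$. Thus there are random integers $p,p'$ with
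\[
\theta_n^*(E)=Z+p+e,\qquad \theta_n^*(E')=Z+p'+e',\qquad \E(|e|+|e'|)=o(1).
\]
For $|y-y'|\le\eta$, it follows that
\begin{equation}\label{same}
\fl{\theta_n^*(E')+y'}-\fl{\theta_n^*(E)+y}=p'-p
\end{equation}
unless $\|Z+y\|\le|e|+|e'|+\eta$. Because $Z$ has no atoms, this exception has probability $o(1)$, uniformly in $y$.

Take $y=y'=0$. By \eqref{sturm}, $X_n(I)=p'-p$ with probability $1-o(1)$. So the quantity in \eqref{right}, with $\theta^*$ in place of $\theta$, tends to $0$ in probability, and reversal gives the same for $\theta$. Next take $y=x-\frac12$, $y'=x'-\frac12$. By \eqref{glue}, the quantity in \eqref{left} vanishes with probability $1-o(1)$. Finally, by \eqref{sturm} and \eqref{glue}, the two quantities are always bounded by $1$ and by $2+|x-x'|$ respectively. So they tend to $0$ in mean.
\end{proof}

\begin{proof}[Proof of Proposition \ref{add}]
Let $\Omega'$ lie to the right of $\Omega$. Put $x=\theta_\Omega(E)$ and $x'=\theta_\Omega(E')-X_\Omega(I)$. These are independent of the potential on $\Omega'$, and by \eqref{mono} and \eqref{sturm},
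\[
X_{\Omega\cup\Omega'}(I)-X_\Omega(I)=\fl{F_{\Omega'}^{E'}(x')}-\fl{F_{\Omega'}^E(x)}.
\]
Since $|x-x'|<1$, the right side always differs from $X_{\Omega'}(I)$ by at most $3$. By \eqref{right}, there is $\eta_N\to0$ such that $|x-x'|\le\eta_N$ with probability $1-o(1)$. On this event, condition on $x,x'$ and apply \eqref{left} to $\Omega'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
Let $\varepsilon_N=o(1)$ bound the error in Proposition \ref{add}, and let $n\ge\sqrt N$. Adding one interval of length $n$ at a time gives
\[
|\E X_{jn}(I)-j\,\E X_n(I)|\le j\varepsilon_N\qquad(j\ge1).
\]
Divide by $j$ and let $j\to\infty$ with $N$ fixed. This gives $|n\cN(I)-\E X_n(I)|\le\varepsilon_N$.
\end{proof}

\section{\bf Proof of Proposition \ref{two}}

Take $\Omega=[1,n]$ and omit $I$ from the notation $X_n(I)$. Set
\[
D_t=\theta_t(E')-\theta_t(E),\qquad T=\inf\{t\ge1: D_t\ge1\}.
\]
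By \eqref{mono} and the monotonicity of the phase maps, $D_{t-1}<1$ implies $D_t\le1+|I|$, while $D_{t-1}\ge1$ implies $D_t\ge1$. As $D_0=0$, we get
\begin{equation}\label{over}
1\le D_T\le1+|I|\quad\text{if }T<\infty,
\end{equation}
and $\{T\le n\}=\{D_n\ge1\}$. By \eqref{sturm}, $|X_n-D_n|<1$. Hence
\begin{equation}\label{sandwich}
\{X_n\ge2\}\subset\{T\le n\}\subset\{X_n\ge1\}.
\end{equation}
To leave a long interval after time $T$, we pass from $n$ to $2n$. By \eqref{sandwich} and Proposition \ref{add},
\begin{equation}\label{double}
\E(X_n-1)_+=\E\big[(X_n-1)1_{T\le n}\big]\le\E\big[(X_{2n}-1)1_{T\le n}\big]+o(1).
\end{equation}

Fix $t\le n$ and condition on values of $v_1,\dots,v_t$ for which $T=t$. This fixes $x=\theta_t(E)$ and $x'=\theta_t(E')-1$, and $|x-x'|\le|I|$ by \eqref{over}. Moreover
\[
X_{2n}-1=\fl{F^{E'}_{[t+1,2n]}(x')}-\fl{F^{E}_{[t+1,2n]}(x)}.
\]
The interval $[t+1,2n]$ is long. By \eqref{left} with $\eta=|I|$ and Corollary \ref{mean}, the conditional mean of $X_{2n}-1$ is therefore at most $2n\cN(I)+o(1)$, uniformly in the conditioning. Also $\Pb[T\le n]\le\E X_n=n\cN(I)+o(1)$ by \eqref{sandwich}. So \eqref{double} is at most
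\[
\big(n\cN(I)+o(1)\big)\big(2n\cN(I)+o(1)\big)+o(1)=2n^2\cN(I)^2+o(1).\qed
\]

\section{\bf Proof of Proposition \ref{main} and Corollary \ref{process}}

Let $I=\bigcup_iI_i$ and $a=\sum_ia_i$. Fix $z_1,\dots,z_r\in(0,1]$ and put $c=\sum_i(1-z_i)a_i$. We must show that $\E\prod_iz_i^{X_N(I_i)}\to e^{-c}$.

Fix an integer $K>a$, and split $[1,N]$ into intervals $\Omega_1,\dots,\Omega_K$ of length $N/K+O(1)$. They are long for large $N$. Apply Proposition \ref{add} at each of the $K-1$ cuts and to each $I_i$. With probability $1-o(1)$, we get $X_N(I_i)=\sum_jX_{\Omega_j}(I_i)$ for all $i$. By independence,
\[
\E\prod_iz_i^{X_N(I_i)}=\prod_{j=1}^Kg_j+o(1),\qquad g_j=\E\prod_iz_i^{X_{\Omega_j}(I_i)}.
\]
For non-negative integers $q_i$ we have
\[
0\le\prod_iz_i^{q_i}-1+\sum_i(1-z_i)q_i\le\Big(\sum_iq_i-1\Big)_+ ,
\]
because the middle expression decreases in each $z_i$, and the two bounds are its limits as all $z_i$ tend to $1$ and to $0$. Take $q_i=X_{\Omega_j}(I_i)$ and average. Corollary \ref{mean} for the $I_i$ and Proposition \ref{two} for $I$ give
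\[
\Big|g_j-\Big(1-\frac cK\Big)\Big|\le\frac{2a^2}{K^2}+o(1).
\]
Both $g_j$ and $1-c/K$ lie in $[0,1]$. Consequently
\[
\limsup_{N\to\infty}\Big|\E\prod_iz_i^{X_N(I_i)}-\Big(1-\frac cK\Big)^K\Big|\le\frac{2a^2}K .
\]
Letting $K\to\infty$ proves Proposition \ref{main}.\qed

\medskip
For Corollary \ref{process}, it suffices to prove joint convergence of the counts in the windows $(t_{i-1},t_i]$, for any $t_0<\dots<t_r$.

In case (i), the corresponding energy intervals $I_i$ have endpoints $E_0+t_i/N$, so $N\cN(I_i)\to\cN'(E_0)(t_i-t_{i-1})$.

In case (ii), their endpoints are $\max\{E:\cN(E)\le\cN(E_0)+t_i/N\}$. These tend to $E_0$ by the hypothesis, and $N\cN(I_i)=t_i-t_{i-1}$ by continuity of $\cN$.

In both cases Proposition \ref{main} applies.\qed

\section{\bf Comments on the quantitative estimates}

The proof above bypasses the Wegner and Minami bounds of \cite[Proposition 1, Corollary 2, Proposition 4]{B2}. Since they are of independent interest, we show that they too can be obtained without localization, and in a slightly sharper form. We do not revisit the error term in \cite[Proposition 3]{B2} or the Bernoulli separation result at the end of that paper.

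Let $\mu$ be compactly supported and satisfy \eqref{holder} with $\beta\le1$. In this section only, we take over the regularity input that \cite[\S2]{B2} draws from \cite[\S5]{B1}: the transfer matrix over a fixed large number $m$ of steps has a bounded density on $SL_2(\R)$. We use it in the following projective form.
\begin{itemize}
\item[(R)] The law of $G_m^E(x)$ mod $1$ has a density bounded uniformly in $x\in\R$ and in $E$ in a compact set.
\end{itemize}

\begin{proposition}\label{quant}
Under these assumptions, for every interval $I$,
\begin{align}
\E X_n(I)&\le Cn|I|&&(n\ge2m),\label{wegner}\\
\E\big[X_n(I)(X_n(I)-1)\big]&\le Cn^2|I|^2+Cn|I|^{1+\beta}&&(n\ge1).\label{minami}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $I$ is open, that $|I|\le1$, and that $I$ lies in a fixed compact set. Let $\rho_j$ be the spectral measure of $H_n$ at site $j$, so that $X_n(I)=\sum_j\rho_j(I)$. By the Schur complement formula,
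\[
R_j(E):=(H_n-E)^{-1}(j,j)=\big(v_j-E+\cot\pi\theta_{j-1}(E)+\cot\pi\theta^*_{[j+1,n]}(E)\big)^{-1}.
\]
If $n-j\ge m$, the last term has a bounded density by (R), so
\[
\Pb\big[\,|R_j(E)|>t\mid v_1,\dots,v_j\big]\le C/t\quad\text{for almost every $E\in I$.}
\]
On the other hand, expanding $R_j$ at its poles gives, as in Boole's identity,
\[
\liminf_{t\to\infty}\ t\,\big|\{E\in I:|R_j(E)|>t\}\big|\ge2\rho_j(I).
\]
By Fatou and Fubini, the conditional mean of $\rho_j(I)$ is then at most $C|I|$. For any $j$, spectral averaging in $v_j$ alone gives the bound $C|I|^\beta$ \cite[Appendix A]{CGK}. Thus
\begin{equation}\label{cond}
\E[\rho_j(I)\mid v_1,\dots,v_{j-1}]\le w_{n-j},\qquad
w_d=\begin{cases}C|I|,&d\ge m,\\ C|I|^\beta,&d<m,\end{cases}
\end{equation}
and the reflected statement holds as well. If $n\ge2m$, every $j$ has at least $m$ sites on one side, and \eqref{wegner} follows. If $n<2m$, we get $\E X_n(I)\le C|I|^\beta$.

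For \eqref{minami} we follow the argument of \cite{CGK}, but delete the site $j$ instead of resampling it. By interlacing, $X_n(I)-1\le X_{j-1}(I)+X_{[j+1,n]}(I)$. Multiply by $\rho_j(I)$, sum over $j$, and use \eqref{cond} and its reflection:
\[
\E\big[X_n(I)(X_n(I)-1)\big]\le2\sum_{j=1}^nw_{n-j}\,\E X_{j-1}(I).
\]
Let $n\ge3m$. The terms with $2m<j\le n-m$ are at most $Cn|I|^2$ each. The remaining $3m$ terms are at most $Cn|I|^{1+\beta}$ each. This gives \eqref{minami}. For $n<3m$, the eigenvalue gaps of $H_n$ are bounded below by simplicity and compactness, so \eqref{minami} is trivial.
\end{proof}

\end{document}
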